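\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,float}

\title{Arithmetical completeness for the logic of $\Pi_1$-conservativity of primitive recursive arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{prob}[thm]{Problem}
\newtheorem{cl}{Claim}[section]
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\PRA}{\mathsf{PRA}}
\newcommand{\EA}{\mathsf{EA}}
\newcommand{\IS}{\mathsf{I}\Sigma_1}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\ILM}{\mathbf{ILM}}
\newcommand{\Con}{\mathrm{Con}}
\newcommand{\Lad}{\mathrm{Lad}}
\newcommand{\Last}{\mathrm{Last}}
\newcommand{\Sub}{\mathsf{Sub}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\maketitle

\begin{abstract}
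The logic of $\Pi_1$-conservativity of every sound extension of $\IS$ is $\ILM$.
Beklemishev and Visser showed that the corresponding logic of primitive recursive arithmetic $\PRA$ is strictly stronger, which raised the problem of determining it.
We introduce a class of finite structures, called limit frames, and prove that a modal formula is a $\PRA$-verifiable principle of $\Pi_1$-conservativity if and only if it is valid in all limit frames.
We also prove that this logic is decidable.
\end{abstract}

\section{Introduction}\label{sec1}

Let $T$ be an extension of elementary arithmetic $\EA$ with an elementary set of axioms.
For sentences $\varphi$ and $\psi$, let $\varphi \rhd_T \psi$ be the arithmetical sentence saying that every $\Pi_1$ theorem of $T+\psi$ is a theorem of $T+\varphi$.
This relation can be treated as a binary modality.
\emph{Modal formulas} are built from propositional variables and $\bot$ by the Boolean connectives and $\rhd$.
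We write $\Box A$ for $\neg A \rhd \bot$ and $\Diamond A$ for $\neg(A \rhd \bot)$.
An \emph{arithmetical interpretation} is a map $f$ from modal formulas to sentences which commutes with the Boolean connectives and sends $A \rhd B$ to $f(A) \rhd_T f(B)$.
The \emph{logic of $\Pi_1$-conservativity} of $T$ is
\[
\CL(T) = \{ A \mid T \vdash f(A) \text{ for every arithmetical interpretation } f \}.
\]

Over Peano arithmetic, $\Pi_1$-conservativity coincides with interpretability, whose logic is $\ILM$ by the theorem of Berarducci \cite{Ber} and Shavrukov \cite{Sha}.
H\'ajek and Montagna \cite{HM} proved that $\CL(T)=\ILM$ for every sound $T$ containing $\IS$, and Japaridze \cite{Jap} gave a simpler proof.
Beklemishev and Visser \cite{BV05} weakened $\IS$ to the parameter-free induction scheme $\mathsf{I}\Pi_1^-$.
They also showed that the theorem fails for $\PRA$.
The reason is a theorem of Zambella and Mints: if two $\Pi_2$-axiomatized theories have the same $\Pi_1$ consequences, then their union has no further $\Pi_1$ consequences.
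Both the axioms of $\PRA$ and the sentences $\varphi \rhd_{\PRA} \psi$ are $\Pi_2$, so this theorem produces modal principles outside $\ILM$.
Their work leaves the following problem (see also the survey \cite{BV06}, and \cite{BJJ} for related work on interpretability over $\PRA$).

\begin{prob}\label{prob1}
What is the logic $\CL(\PRA)$?
\end{prob}

The definition shows only that $\CL(\PRA)$ is a $\Pi_2$ set.
To our knowledge, it was not known whether it is recursively enumerable.
We answer Problem \ref{prob1} by giving a sound and complete finite semantics and a decision procedure.
The resulting picture is as follows.

\begin{table}[H]
\centering
\caption{Logics of $\Pi_1$-conservativity of sound theories}
\begin{tabular}{|c|c|c|}
\hline
$T$ & $\CL(T)$ & Reference \\ \hline
$T \supseteq \IS$ & $\ILM$ & \cite{HM} \\ \hline
$T \supseteq \EA+\mathsf{I}\Pi_1^-$ & $\ILM$ & \cite{BV05} \\ \hline
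$\PRA$ & the logic of limit frames & Theorem \ref{main} \\ \hline
\end{tabular}
\end{table}

The theory $\PRA$ obeys the Zambella--Mints theorem but does not prove it (Propositions \ref{boxed} and \ref{unboxed}).
A countermodel must therefore contain worlds in which $\Sigma_1$-induction fails in a prescribed way.
Such a world cannot be described by the usual $\Sigma_2$ statement that a Solovay function \cite{Sol} has a certain limit, because $\IS$ is $\Pi_2$-conservative over $\PRA$.

We overcome this by a construction whose layout resembles that of Kogure's completeness proofs for extensions of the pure logic of necessitation \cite{Kog}.
In those proofs a first procedure watches the proofs of the theory, and may postpone acting on one until the relevant $\Sigma_1$ witness has made it ``ready''.
After a triggering proof has appeared, a second procedure makes the arithmetical facts agree with a node of a finite countermodel.
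There the facts to be arranged are $\Sigma_1$, while here they are $\Pi_2$.
Our first procedure waits until a refutation has been put into Herbrand form and its $\Sigma_1$ hypothesis has been witnessed.
Our second procedure runs a clock for long enough to defeat that refutation.
We combine this with moves of decreasing rank, triggered by counterexamples to $\Pi_1$ sentences, as in Japaridze \cite{Jap}.

Section \ref{sec2} fixes the arithmetical background and defines limit frames.
Section \ref{sec3} states the results, and Sections \ref{sec4} and \ref{sec5} prove the two directions of the main theorem.
Section \ref{sec6} lists what remains open.

\section{Preliminaries and Background}\label{sec2}

We refer to \cite{HP} for the metamathematics of arithmetic.
Our language contains exponentiation, and $\Delta_0$ means bounded in this language.
The standard model is denoted by $\mathbb{N}$.

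\subsection{Primitive recursive arithmetic}

Put $F_0(x)=x+1$ and $F_{n+1}(x)=F_n^{x+1}(x)$.
The relation $F_n(x)=y$ is $\Delta_0$ in all three variables.
Provably in $\EA$, if $F_n(x)$ exists, then it exceeds $x$, and $F_{n'}(x')$ exists and is at most $F_n(x)$ for all $n' \leq n$ and $x' \leq x$.
We take $\PRA$ to be $\EA$ together with the axioms stating that each $F_n$ is total.
From now on $\vdash$, $\rhd$, ``provable'' and ``consistent'' refer to $\PRA$, and $\Con(\varphi)$ expresses the consistency of $\PRA+\varphi$.

\begin{fact}[See \cite{HP,Par,Sie}]\label{facts}
The following statements are provable in $\PRA$.
\begin{enumerate}
\item
The definitional extension of $\PRA$ by symbols for the primitive recursive functions has a universal axiomatization.
In it, every function symbol is provably bounded by some $F_n$, every $\Delta_0$ formula is equivalent to a quantifier-free formula, and every quantifier-free formula is equivalent both to a $\Sigma_1$ formula and to a $\Pi_1$ formula.
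\item
Herbrand's theorem.
\item
Provable $\Sigma_1$-completeness, the second incompleteness theorem for all theories $\PRA+\varphi$, and the provability of the Tarski biconditionals for a primitive recursive $\Delta_0$ truth definition.
\item
Parsons' theorem: $\IS$ is a $\Pi_2$-conservative extension of $\PRA$.
\end{enumerate}
\end{fact}

Although $\PRA$ lacks $\Sigma_1$-induction, it can concatenate proofs.
Thus, when we reason in $\PRA$ and $m$ is a given number, we may build a proof which applies a provable implication $m$ times, or which distinguishes $m$ cases.
For example, for each $m$ there is a proof that a non-decreasing primitive recursive sequence with values at most $\overline{m}$ is eventually constant.
We use such constructions freely.

\subsection{Conditions and ladders}

A \emph{condition} is a $\Delta_0$ formula $\delta(a)$ with one free variable.
We write $\exists\delta$ for $\exists a\,\delta(a)$, and say that $\delta$ is \emph{consistent with} $\varphi$ if $\varphi \wedge \exists\delta$ is consistent.
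Thus $\varphi \rhd \psi$ says that every condition consistent with $\varphi$ is consistent with $\psi$.
Let $\delta^{\uparrow}(b)$ be $\exists a \leq b\,\delta(a)$.
A condition $\gamma$ \emph{extends} $\delta$ if $\vdash \gamma(b) \to \delta^{\uparrow}(b)$.
The condition $\delta \sqcap \varepsilon := \delta^{\uparrow} \wedge \varepsilon^{\uparrow}$ extends both $\delta$ and $\varepsilon$, and $\exists(\delta \sqcap \varepsilon)$ is equivalent to $\exists\delta \wedge \exists\varepsilon$.

A primitive recursive formula $\varphi(a,b)$ is \emph{monotone} if
\[
\vdash a' \leq a \wedge b \leq b' \wedge \varphi(a,b) \to \varphi(a',b').
\]
For such $\varphi$, let $\Lad^{\varphi}_h(a)$ say that there is a sequence $a=a_0,a_1,\ldots,a_h$, called a \emph{ladder}, with $F_h(a_j) \leq a_{j+1}$ and $\varphi(a_j,a_{j+1})$ for all $j<h$.
The next proposition is a routine Herbrand analysis, of the kind that underlies the Zambella--Mints theorem.

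\begin{prop}\label{ladder}
Let $\varphi$ be monotone.
Then $\PRA$ proves the following.
For every $\Pi_1$ formula $\psi(a)$, if $\exists a\,\psi(a) \wedge \forall a \exists b\,\varphi(a,b)$ is inconsistent, then
$\vdash \forall a\,(\psi(a) \to \neg\Lad^{\varphi}_h(a))$ for some $h$.
\end{prop}

\begin{proof}
Pass to the definitional extension, and add a constant $c$ and a function symbol $g$.
The universal theory $\PRA+\psi(c)+\forall a\,\varphi(a,g(a))$ is inconsistent.
By Herbrand's theorem, some finite set of closed instances of its axioms and of the equality axioms is propositionally inconsistent.
Choose $h$ greater than the depth of every term in this set, and so large that $F_h$ provably bounds all primitive recursive function symbols occurring in it.

The required proof runs as follows.
Suppose that $\psi(a)$ holds and that $a=a_0,\ldots,a_h$ is a ladder.
Interpret $c$ as $a$, and $g(x)$ as the least $b \leq a_h$ with $\varphi(x,b)$, or as $0$ if there is none.
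If $x \leq a_j$ and $j<h$, then monotonicity gives $g(x) \leq a_{j+1}$ and $\varphi(x,g(x))$.
Hence each of our terms of depth $j$ has value at most $a_j$, and all our instances are true.
This is a contradiction.
The proof just described is obtained primitive recursively from the finite set of instances, so the whole argument is available in $\PRA$.
\end{proof}

\subsection{Limit frames}

\begin{defn}
Let $W$ be a finite set with a preorder $\leq$.
For each $w \in W$, let $\C_w$ be a family of subsets of $W \times W$, called the \emph{cones} of $w$.
\begin{itemize}
\item
The \emph{support} of $X \subseteq W \times W$ is $|X|=\{x \mid (x,x) \in X\}$.
We put $V(w)=\bigcup\{|X| \mid X \in \C_w\}$.
\item
A cone $X$ is \emph{minimal for $y$ at $w$} if it is $\subseteq$-minimal among the cones of $w$ whose support contains $y$.
It is \emph{principal at $w$} if it is minimal for some $y$ at $w$.
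\item
Let $X$ be principal at $w$.
A node $z$ is a \emph{limit} of $X$ at $w$ if
\[
\{v \mid (y,v) \in X\}=\{v \mid v \leq z\}
\]
for every $y$ such that $X$ is minimal for $y$ at $w$.
In particular, $y \leq z$ for every such $y$.
\item
A node $w$ is \emph{inductive} if every cone $X$ principal at $w$ has a limit in $|X|$.
\end{itemize}
\end{defn}

\begin{defn}
A \emph{limit frame} is a structure $(W,\leq,\{\C_w\}_{w \in W},o)$ as above, with a distinguished node $o$, which satisfies the following conditions.
\begin{itemize}
\item[(L1)]
$w \notin V(w)$, and $V(w)$ is the support of a cone of $w$.
If $X \in \C_w$ and $x \in |X|$, then $V(x) \subseteq |X|$.
\item[(L2)]
If $x \leq z$, then $V(x)=V(z)$ and $\C_z \subseteq \C_x$.
\item[(L3)]
If $X$ is minimal for $y$ at $w$, then $V(x) \subseteq V(y)$ for all $x \in |X|$.
\item[(L4)]
If $Y \in \C_u$ and $w \in |Y|$, then every cone principal at $w$ has a limit in $|Y|$.
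\item[(L5)]
If $Y \in \C_u$ and $w \in |Y|$, then $|Y|$ contains an inductive node $w' \leq w$.
\item[(L6)]
The node $o$ is inductive and $V(o)=W \setminus \{o\}$.
\end{itemize}
A \emph{forcing relation} $\Vdash$ treats the Boolean connectives as usual, and
\[
w \Vdash A \rhd B \iff \forall X \in \C_w\, \bigl( \exists x \in |X|\ (x \Vdash A) \Longrightarrow \exists y \in |X|\ (y \Vdash B) \bigr).
\]
A formula is \emph{valid} in the frame if every forcing relation makes it true at all nodes other than $o$.
\end{defn}

Note that $w \Vdash \Box A$ if and only if $A$ is forced throughout $V(w)$.

The intended meaning is as follows.
Nodes stand for models of $\PRA$, the node $o$ stands for $\mathbb{N}$, and $x \leq z$ says that $z$ satisfies the relevant $\Pi_2$ sentences true in $x$.
A cone $X$ stands for a condition $\delta$, and $|X|$ is the set of nodes consistent with $\delta$.
A pair $(x,v) \in X$ records that, consistently with $x$, the $\Pi_2$ sentences of $v$ have been verified up to a witness of $\delta$.
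Condition (L3) reflects Montagna's principle, (L4) reflects unions of chains, and (L5) reflects Parsons' theorem.

\section{Main results}\label{sec3}

Our answer to Problem \ref{prob1} is the following.

\begin{thm}\label{main}
A modal formula belongs to $\CL(\PRA)$ if and only if it is valid in all limit frames.
Moreover, $\CL(\PRA)$ is decidable.
\end{thm}

We prove the two directions in stronger forms.

\begin{thm}\label{sound}
There is a computable function $\nu$ such that every $A \notin \CL(\PRA)$ fails to be valid in some limit frame with at most $\nu(A)$ nodes.
\end{thm}

\begin{thm}\label{complete}
If $A$ is not valid in some limit frame, then $\PRA \nvdash f(A)$ for some arithmetical interpretation $f$ which maps each variable to a Boolean combination of $\Sigma_2$ sentences.
\end{thm}

These two theorems give the equivalence in Theorem \ref{main}.
They also show that membership of $A$ can be decided by inspecting the limit frames with at most $\nu(A)$ nodes.

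Before turning to the proofs, we apply Theorem \ref{main} to the Zambella--Mints theorem.
Call a modal formula a \emph{$\Pi_2$-formula} if it is built by $\wedge$ and $\vee$ from formulas of the forms $C \rhd D$ and $\Diamond C$.
By (L2), the truth of $\Pi_2$-formulas is preserved upward along $\leq$.

\begin{prop}[Cf.~\cite{BV05}]\label{boxed}
For all $\Pi_2$-formulas $A$ and $B$, the logic $\CL(\PRA)$ contains
\[
\Box\bigl((A \rhd B) \wedge (B \rhd A)\bigr) \to \Box\bigl(A \rhd (A \wedge B)\bigr).
\]
\end{prop}

\begin{proof}
Suppose that $u$ forces the antecedent and $w \in V(u)$.
By (L1) and (L5), there is an inductive $w' \leq w$ in $V(u)$.
By (L2), it is enough to show $w' \Vdash A \rhd (A \wedge B)$.
Let $X$ be minimal among the cones of $w'$ whose support contains a node forcing $A$, and let $x \in |X|$ be such a node.
Since $w' \Vdash A \rhd B$, some $y \in |X|$ forces $B$.
The cone $X$ is minimal for $x$, and it is also minimal for $y$ because $w' \Vdash B \rhd A$.
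A limit $z \in |X|$ of $X$ lies above both $x$ and $y$, so $z \Vdash A \wedge B$.
\end{proof}

The finitary proof of the Zambella--Mints theorem applies the conservativity hypotheses repeatedly, and the number of applications depends on a given proof.
This is an instance of $\Sigma_1$-induction, and it cannot be eliminated.

\begin{prop}\label{unboxed}
There are $\Pi_2$-formulas $A$ and $B$ such that
\[
(A \rhd B) \wedge (B \rhd A) \to A \rhd (A \wedge B) \ \notin\ \CL(\PRA).
\]
\end{prop}

\begin{proof}
Let $W=\{a,b,x_1,x_2,x_3,w',w,o\}$.
Apart from reflexivity, put $a \leq b \leq a$, $x_1 \leq x_3$, $x_2 \leq x_3$ and $w' \leq w$.
For $U \subseteq W$, write $[U]=\{(x,v) \mid x \in U,\ v \leq x\}$.
Let $X=[a,b] \cup (\{x_1,x_2\} \times \{x_1,x_2,x_3\})$, and put
\begin{gather*}
\C_a=\C_b=\{\emptyset\}, \qquad \C_{x_3}=\{[a,b]\}, \\
\C_{x_1}=\{[a,b],[b]\}, \qquad \C_{x_2}=\{[a,b],[a]\}, \\
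\C_w=\{[a,b],X\}, \qquad \C_{w'}=\C_w \cup \{[a,b,x_1],[a,b,x_2]\}, \\
\C_o=\{[a,b],\ [a,b,x_1],\ [a,b,x_2],\ [a,b,x_3],\ [a,b,x_1,x_2,w'],\ [W \setminus \{o\}]\}.
\end{gather*}
Conditions (L1)--(L3) hold by inspection.
Whenever a cone of the form $[U]$ is minimal for $y$, the node $y$ is a limit of it.
The cone $X$ is principal only at $w$, where its limit is $x_3$.
So every node except $w$ is inductive, and (L4) and (L5) need to be checked only for $w$.
The only cone whose support contains $w$ is $[W \setminus \{o\}]$, and this support contains $a$, $x_3$ and $w'$.
Thus we have a limit frame.

Let $p$ be true only at $a$, and $q$ only at $b$.
Put $A=\Diamond\top \wedge (p \rhd q)$ and $B=\Diamond\top \wedge (q \rhd p)$.
Within $V(w)$, the formula $A$ holds only at $x_1$, and $B$ holds only at $x_2$.
Hence the displayed formula is false at $w$.
\end{proof}

\section{Proof of Theorem \ref{sound}}\label{sec4}

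Fix $A$ and $f$ with $\PRA \nvdash f(A)$.
A \emph{type} is a conjunction containing exactly one of $f(B)$ and $\neg f(B)$ for each subformula $B \in \Sub(A)$.
Let $k$ be the number of types.

\subsection{The frame of descriptions}

By recursion on $n \leq k$, we define a finite set $D_n$ of sentences, called \emph{descriptions of rank $n$}.
For each $v \in D_n$, we also define a monotone $\Delta_0$ formula $\varphi_v(a,b)$ such that $\vdash v \to \forall a \exists b\,\varphi_v(a,b)$.

Suppose that this has been done for $D_{<n}=\bigcup_{i<n}D_i$, where $n \leq k+1$.
For a condition $\delta$ and $v \in D_{<n}$, put
\[
\delta^v(b) := \exists a \leq b\,\bigl(\delta(a) \wedge \varphi_v(a,b)\bigr).
\]
Then $\delta^v$ extends $\delta$.
If $\gamma$ extends $\delta$, then $\gamma^v$ extends $\delta^v$ by monotonicity.
Inside $\PRA$, we define
\[
X_n(\delta)=\{(x,v) \in D_{<n} \times D_{<n} \mid \delta^v \text{ is consistent with } x\}.
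\]
So $X_n(\gamma) \subseteq X_n(\delta)$ whenever $\gamma$ extends $\delta$.
For $x \in D_{<n}$ and $X \subseteq D_{<n} \times D_{<n}$, let $E_n(x,X)$ be the $\Pi_2$ sentence
\[
\text{``no condition $\delta$ with $X_n(\delta) \subseteq X$ is consistent with $x$''.}
\]

For $n \leq k$, a description of rank $n$ is a consistent conjunction consisting of a type and, for each of the following sentences, either that sentence or its negation:
\begin{itemize}
\item[(a)] the sentences $\Con(t)$ for types $t$, exactly $n$ of which must be unnegated;
\item[(b)] the sentences $\Con(x)$ for $x \in D_{<n}$;
\item[(c)] the sentences $E_n(x,X)$.
\end{itemize}
For a description $v$, let $P_v$ consist of all conjuncts of $v$ of kinds (a) and (b), together with the unnegated conjuncts of kind (c).
Let $Q_v$ be defined in the same way, but with the negated conjuncts of kind (c).
Then $Q_v$ is equivalent to a $\Sigma_2$ sentence.
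The following claim completes the recursion step.
It needs an argument because $\PRA$ does not prove $\Sigma_1$-collection.

\begin{cl}\label{c:mono}
There is a monotone $\Delta_0$ formula $\varphi_v$ with $\vdash P_v \leftrightarrow \forall a \exists b\,\varphi_v(a,b)$.
\end{cl}

\begin{proof}
Sentences of this form are closed under conjunction, and include all $\Sigma_1$ and $\Pi_1$ sentences up to equivalence.
It remains to treat $E_n(x,X)$.
Let $J_a$ be the set of conditions $\delta \leq a$ such that $\neg(x' \wedge \exists\delta^{v'})$ has a proof $\leq a$ for every $(x',v') \in (D_{<n} \times D_{<n}) \setminus X$.
Let $\varphi(a,b)$ say that $\neg(x \wedge \exists\delta)$ has a proof $\leq b$ for every $\delta \in J_a$.
This formula is monotone, and $\forall a \exists b\,\varphi(a,b)$ implies $E_n(x,X)$.

Conversely, assume $E_n(x,X)$ and let $a$ be given.
Let $\gamma$ be the disjunction of $J_a$.
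The operations $\delta \mapsto \delta^{v'}$ commute with disjunction up to provable equivalence, so $X_n(\gamma) \subseteq X$.
Hence $\neg(x \wedge \exists\gamma)$ has a proof, and a suitable $b$ is computed primitive recursively from it.
\end{proof}

Let $W=D_{<k+1} \cup \{o\}$, where $o$ is a new node of rank $k+1$.
We write $\rk(w)$ for the rank of $w$.
A \emph{model of $w$} means a model of $\PRA+w$ if $w \neq o$, and means $\mathbb{N}$ if $w=o$.
\begin{itemize}
\item
For descriptions $x$ and $z$, put $x \leq z$ if every conjunct of $P_x$ is a conjunct of $z$.
Also put $o \leq o$.
\item
For $w$ of rank $n$, let $\C_w$ consist of all $X \subseteq D_{<n} \times D_{<n}$ such that, for every $x \in |X|$, the sentence $E_n(x,X)$ is false in the models of $w$.
\item
Put $w \Vdash p$ if $w$ is a description whose type contains $f(p)$.
\end{itemize}
If $x \leq z$, then $\rk(x)=\rk(z)$.
If $x \not\leq z$ are descriptions, then $\vdash z \to \neg P_x$.
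The size of $W$ has a bound $\nu(A)$ computable from $A$.
We show that this structure is a limit frame refuting $A$.
Throughout, we use the fact that a standard sentence which is consistent according to some model of $\PRA$ is really consistent.

\begin{cl}\label{c:cones}
Let $M$ be a model of $w$, and let $n=\rk(w)$.
The following hold in $M$.
\begin{enumerate}
\item
For every condition $\delta$, we have $X_n(\delta) \in \C_w$, and $|X_n(\delta)|$ is the set of all $x \in D_{<n}$ consistent with $\delta$.
\item
If $X \in \C_w$ and $x \in |X|$, then $X_n(\delta) \subseteq X$ for some $\delta$ consistent with $x$.
\item
If $X$ is minimal for $y$ at $w$, then $X=X_n(\delta)$ for some $\delta$.
For any such $\delta$, we have $X_n(\gamma)=X$ for every extension $\gamma$ of $\delta$ consistent with $y$.
\end{enumerate}
\end{cl}

\begin{proof}
Since $x$ implies $P_x$, it implies $\exists\delta \leftrightarrow \exists\delta^x$.
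This gives the description of $|X_n(\delta)|$.
For each $x$ in this set, $\delta$ is a counterexample to $E_n(x,X_n(\delta))$, so Clause 1 holds.
Clause 2 restates the definition of $\C_w$.
Clause 3 follows from Clauses 1 and 2 and the minimality of $X$.
\end{proof}

\begin{cl}\label{c:easy}
Conditions {\rm (L1)}, {\rm (L2)} and {\rm (L3)} hold, and $V(o)=W \setminus \{o\}$.
\end{cl}

\begin{proof}
Let $M$ be a model of $w$ and $n=\rk(w)$.
By Claim \ref{c:cones},
\[
V(w)=\{x \in D_{<n} \mid M \models \Con(x)\},
\]
and this is the support of $X_n(a=a)$.
In particular, $w \notin V(w)$ and $V(o)=W \setminus \{o\}$.
Condition (L2) is now immediate from the definition of $\leq$.

Let $X \in \C_w$, $x \in |X|$ and $y \in V(x)$.
In $M$, take $\delta$ consistent with $x$ such that $X_n(\delta) \subseteq X$.
The sentence $x$ implies $\Con(y)$, so $x \wedge \exists\delta$ implies $\Con(y \wedge \exists\delta)$ by provable $\Sigma_1$-completeness.
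A refutation of $y \wedge \exists\delta$ would therefore give a refutation of $x \wedge \exists\delta$.
Hence $y \in |X|$, and (L1) holds.

For (L3), let $X=X_n(\delta)$ be minimal for $y$ at $w$.
The conjunction of the negated conjuncts of $y$ of kinds (a) and (b) is equivalent to $\exists\varepsilon$ for a standard condition $\varepsilon$.
Then $\delta \sqcap \varepsilon$ is consistent with $y$, so $X=X_n(\delta \sqcap \varepsilon)$.
Thus every $x \in |X|$ is consistent with $\varepsilon$.
The conjuncts of kind (a) give $\rk(x) \leq \rk(y)$, and then those of kind (b) give $V(x) \subseteq V(y)$.
\end{proof}

\subsection{Existence of limits}

\begin{cl}\label{c:limit}
Let $X$ be principal at $w$.
\begin{enumerate}
\item If some model of $w$ satisfies $\IS$, then $X$ has a limit in $|X|$.
\item If $Y \in \C_u$ and $w \in |Y|$, then $X$ has a limit in $|Y|$.
\end{enumerate}
Consequently, {\rm (L4)} and {\rm (L6)} hold.
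\end{cl}

\begin{proof}
Let $n=\rk(w)$, let $X$ be minimal for $y$ at $w$, and put $G=\{v \mid (y,v) \in X\}$.
Let $M$ be any model of $w$, and take $\delta \in M$ with $X=X_n(\delta)$.

The set $G$ does not depend on the choice of $y$.
Indeed, suppose that $X$ is also minimal for $y'$, and let $v \in G$.
Then $\delta^v$ is consistent with $y$, so $X_n(\delta^v)=X$.
Hence $\delta^v$ is consistent with $y'$, that is, $(y',v) \in X$.
The converse holds by symmetry.

Define the standard formulas
\[
\varphi(a,b) := \bigwedge_{v \in G}\varphi_v(a,b), \qquad
\psi(a) := \bigwedge_{v \in D_{<n} \setminus G}\forall b\,\neg\varphi_v(a,b),
\]
and let $L$ be $\exists a\,\psi(a) \wedge \forall a \exists b\,\varphi(a,b)$.
The sentence $L$ implies $P_v$ for $v \in G$, and $\neg P_v$ for $v \in D_{<n} \setminus G$.
Since $y \in G$, every description consistent with $L$ has rank $\rk(y)$ and is a limit of $X$.
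Therefore
\begin{equation}\label{eq:L}
\vdash L \to \bigvee\{z \in D_{\rk(y)} \mid z \text{ is a limit of } X \text{ at } w\}.
\end{equation}

For an extension $\gamma$ of $\delta$ and a number $h$, put $\gamma_0=\gamma$ and
\[
\gamma_{j+1}(b) := \exists a \leq b\,\bigl(\gamma_j(a) \wedge F_h(a) \leq b \wedge \varphi(a,b)\bigr).
\]
Each $\gamma_j$ extends $\delta$.
The following two statements hold in $M$.
\begin{itemize}
\item[$(\alpha)$] For every $j$, if $\gamma_j$ is consistent with $y$, then so is $\gamma_{j+1}$.
\item[$(\beta)$] $\vdash y \wedge \exists\gamma_h \to \exists a\,(\gamma(a) \wedge \psi(a) \wedge \Lad^{\varphi}_h(a))$.
\end{itemize}
For $(\alpha)$, apply to $\gamma_j$ the operations $(\cdot)^v$ for $v \in G$, one after another.
Each of these standardly many steps preserves consistency with $y$, by Claim \ref{c:cones}.3.
By monotonicity and the axiom that $F_h$ is total, the existence of a witness for the resulting condition provably implies $\exists\gamma_{j+1}$.
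For $(\beta)$, note that $y$ refutes $\exists\delta^v$ for every $v \in D_{<n} \setminus G$.
By monotonicity, $y$ then implies $\forall a\,(\gamma(a) \to \psi(a))$.

1. Choose $M \models \IS$, and reason in $M$.
Suppose that $L \wedge \exists\delta$ is inconsistent.
Proposition \ref{ladder} gives $h$ such that
$\vdash \neg\exists a\,(\delta(a) \wedge \psi(a) \wedge \Lad^{\varphi}_h(a))$.
Take $\gamma=\delta$.
Then $\gamma_h$ is inconsistent with $y$ by $(\beta)$.
On the other hand, it is consistent with $y$ by $(\alpha)$ and $\Pi_1$-induction.
This contradiction shows that $L \wedge \exists\delta$ is consistent.
By (\ref{eq:L}), some limit of $X$ lies in $|X_n(\delta)|=|X|$.

2. Here $w \neq o$.
As $M$ was an arbitrary model of $\PRA+w$, this theory proves that there is a condition $\delta$, consistent with $y$, such that $(\alpha)$ and $(\beta)$ hold for all its extensions $\gamma$ and all $h$.

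Now reason in a model of $u$.
Take $\varepsilon$ consistent with $w$ such that $X_{\rk(u)}(\varepsilon) \subseteq Y$.
By (\ref{eq:L}), it suffices to show that $L \wedge \exists\varepsilon$ is consistent.
Suppose not.
Proposition \ref{ladder} gives $h$ and a proof of
\begin{equation}\label{eq:H}
\neg\exists a\,(\varepsilon^{\uparrow}(a) \wedge \psi(a) \wedge \Lad^{\varphi}_h(a)).
\end{equation}
We build the following refutation of $w \wedge \exists\varepsilon$, in which $h$ occurs as a numeral.
\begin{quote}
Assume $w \wedge \exists\varepsilon$, take $\delta$ as above, and put $\gamma=\delta \sqcap \varepsilon$.
The sentence $\exists\varepsilon$ is true and hence provable, so $\gamma$ is consistent with $y$.
By $h$ applications of $(\alpha)$, the condition $\gamma_h$ is consistent with $y$.
This contradicts $(\beta)$ and the provability of (\ref{eq:H}).
\end{quote}
The existence of this refutation contradicts the choice of $\varepsilon$.
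\end{proof}

\begin{cl}
Condition {\rm (L5)} holds.
\end{cl}

\begin{proof}
Let $Y \in \C_u$ and $w \in |Y|$.
In a model of $u$, take $\varepsilon$ consistent with $w$ such that $X_{\rk(u)}(\varepsilon) \subseteq Y$.
The $\Sigma_2$ sentence $Q_w \wedge \exists\varepsilon$ is consistent, so it is consistent with $\IS$ by Fact \ref{facts}.4.
Hence, for some $w' \in D_{\rk(w)}$, the theory $\IS+w'+Q_w+\exists\varepsilon$ is consistent according to this model.
It follows that $w' \in |Y|$, and that $\IS+w'+Q_w$ is really consistent.
Consistency with $Q_w$ gives $w' \leq w$.
Consistency with $\IS$ makes $w'$ inductive, by Claim \ref{c:limit}.1.
\end{proof}

\begin{cl}\label{c:truth}
For every description $w$ and $B \in \Sub(A)$, we have $w \Vdash B$ if and only if $\vdash w \to f(B)$.
\end{cl}

\begin{proof}
We use induction on $B$.
Only the case $B=C \rhd D$ needs attention.
Let $n=\rk(w)$, and reason in a model $M$ of $w$.

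Suppose that a condition $\delta$ is consistent with a type $t$.
By the second incompleteness theorem, $t \wedge \exists\delta \wedge \neg\Con(t \wedge \exists\delta)$ is consistent.
This sentence implies $\neg\Con(t)$ by provable $\Sigma_1$-completeness.
It also implies $\neg\Con(t')$ for every inconsistent type $t'$.
So it implies that fewer than $n$ types are consistent, and hence implies $\bigvee D_{<n}$.
Thus $\delta$ is consistent with some $x \in D_{<n}$ whose type is $t$.

By the induction hypothesis, it follows that $\delta$ is consistent with $f(C)$ if and only if some node of $|X_n(\delta)|$ forces $C$.
The same holds for $D$.
By Clauses 1 and 2 of Claim \ref{c:cones}, we obtain that $M \models f(C \rhd D)$ if and only if $w \Vdash C \rhd D$.
\end{proof}

Any model of $\PRA+\neg f(A)$ satisfies some description $w$, and $w \nVdash A$ by Claim \ref{c:truth}.
This proves Theorem \ref{sound}.

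\section{Proof of Theorem \ref{complete}}\label{sec5}

Fix a limit frame $(W,\leq,\{\C_w\}_{w \in W},o)$ and a forcing relation under which $A$ is false at some node other than $o$.

\subsection{The construction}

We define a primitive recursive sequence $S_0,S_1,\ldots$ of finite sequences, called \emph{stacks}.
Their entries are called \emph{phases}.
Each phase $P$ has an \emph{owner} in $W$, and $\C_P$ denotes the family of cones of the owner.
The stack $S_0$ consists of a single \emph{initial phase}, owned by $o$.
Every other phase also has a \emph{bound} $b(P)$, which is a number, and a \emph{habitat} $H(P) \subseteq W$.

At Stage $s$, we obtain $S_{s+1}$ by keeping an initial segment of $S_s$ and appending new phases.
Phases are tagged with their position and their stage of creation, so a removed phase never returns.
The last entry of a stack is a \emph{leaf}.
A \emph{child} of $P$ is a phase which immediately follows $P$ in some stack.
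Leaves will never have children.
The construction maintains the following invariant.
\begin{itemize}
\item[(I)]
Along each stack, the owners decrease with respect to $\leq$, and the owner of the leaf is inductive.
Each habitat is the support of a cone and contains the owner of its phase.
\end{itemize}
By (L2), the set $V(x)$ is the same for all owners $x$ in $S_s$.
We call it $V_s$.
Also, the families $\C_P$ increase along each stack.

\paragraph{Moves and plans.}
At some stages we make a \emph{move}, which has a \emph{rank} $r$ and a \emph{target} $y \in W$.
A move is either a \emph{jump} or a \emph{slide}.
A jump is made \emph{by} a phase $P$ of the current stack \emph{with} a cone $X \in \C_P$, and it removes the whole stack.
So at most one phase of any given stack ever makes a jump.

Once a jump has been made at a stage $\geq r$, we define a sequence $S^*_r$ and a cone $K_r$.
\begin{itemize}
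\item
If some $P$ in $S_r$ makes a jump with a cone $X$, then $S^*_r$ is the final segment of $S_r$ beginning with $P$, and $K_r=X$.
\item
Otherwise, $S^*_r=S_r$, and $K_r$ is a cone with support $V_r$ belonging to the first owner in $S_r$.
One such cone is fixed in advance for each node, by (L1).
\end{itemize}
Let $S^*_r=(P_1,\ldots,P_d)$.
A \emph{plan} of rank $r$ for $y$ is a sequence $(X_1,\ldots,X_d)$ such that
\[
K_r \supseteq X_1 \supseteq \cdots \supseteq X_d
\]
and each $X_j$ is minimal for $y$ at the owner of $P_j$.
Since $\C_{P_1} \subseteq \cdots \subseteq \C_{P_d}$, a plan exists whenever $y \in |K_r|$.
For the same reason, any initial segment satisfying these requirements can be completed to a plan.

Every move has a plan, and produces a stack $(Z_1,\ldots,Z_d,Y,Y')$.
For some $k \leq d$, specified below, $Z_1,\ldots,Z_k$ are kept from the old stack.
The remaining phases are new and are defined as follows.
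\begin{itemize}
\item
If $k<j<d$, then $Z_j$ has the same bound and habitat as $P_j$.
\item
The phases $Y$ and $Y'$, and $Z_d$ if it is new, have bound $r$ and habitat $|X_d|$.
\item
The owner of a new $Z_j$ is a node of $H(Z_j)$ which is a limit of $X_j$ at the owner of $P_j$.
For $j<d$ it exists by (I) and (L4).
For $j=d$ it exists because the owner of the leaf $P_d$ is inductive.
\item
The owner of $Y$ is $y$.
The owner of $Y'$ is an inductive node $y' \leq y$ in $|X_d|$, which exists by (L5).
\end{itemize}

For a jump, $k=0$.
For a slide, let $r^-$ be the rank of the preceding move, let $S^*_{r^-}=(P^-_1,P^-_2,\ldots)$, and let $(X^-_1,X^-_2,\ldots)$ be the plan of that move.
Then $k$ is the largest number such that $P_j=P^-_j$ and $X_j=X^-_j$ for all $j \leq k$.
The plan of a slide must be \emph{admissible}, which means:
\[
\text{if $P_{k+1}$ and $P^-_{k+1}$ exist and coincide, then } X_{k+1} \subsetneq X^-_{k+1}.
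\]

A kept $Z_j$ was created for the same $P_j$ and $X_j$.
So after every move, the owner of each $Z_j$ is a limit of $X_j$, we have $b(Z_j)=b(P_j)$ for $j<d$, and $H(Z_d)=|X_d|$.
The sets $\{v \mid (y,v) \in X_j\}$ decrease with $j$ and contain $y$.
By the definition of limits, the owners of $Z_1,\ldots,Z_d,Y,Y'$ therefore decrease.
Thus moves preserve (I).

\paragraph{Certificates.}
At some stages without a move, the clock \emph{ticks}.
In this section, $\Lad_h$ means $\Lad^{\varphi}_h$ for the monotone formula $\varphi(a,b)$ saying that the clock ticks at some stage $t$ with $a<t \leq b$.
Let $\Last_y(c)$ be the $\Pi_1$ formula saying that a move with target $y$ is made at Stage $c$ and no move is made later.
A \emph{certificate} for a pair $(\theta,y)$ is a proof $q$ of
\[
\forall c\,\bigl(\theta(c) \wedge \Last_y(c) \to \neg\Lad_h(c)\bigr)
\]
for some $h \leq q$.
We use formulas $\theta(c)$ of two kinds:
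\begin{itemize}
\item $\theta_{P,X}(c)$, saying that at Stage $c$ the phase $P$ makes a jump with the cone $X$;
\item $\delta^{\uparrow}(c)$, where $\delta$ is a condition.
\end{itemize}
A certificate for $(\delta^{\uparrow},y)$ is \emph{ready} at Stage $s$ if $\delta^{\uparrow}(s)$ is true.
These formulas refer to the construction itself.
This is justified by the recursion theorem, since the construction uses only their G\"odel numbers.

Stage $s$ consists of the following two procedures.
All choices left open are made by taking least codes.
\medskip

\textbf{Procedure 1.}
\begin{itemize}
\item
Suppose that there is a certificate $q \leq s$ for $(\theta_{P,X},y)$, where $P$ is in $S_s$, $X \in \C_P$ and $y \in |X|$.
Then $P$ makes a jump with the cone $X$, of rank $s$ and with target $y$.
\item
Otherwise, suppose that some move has already been made, and let $r^-$ be the rank of the latest one.
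A slide of rank $r<r^-$ with target $y$ is \emph{available} if
\begin{enumerate}
\item there is a ready certificate $q \leq r$ for some pair $(\delta^{\uparrow},y)$,
\item $V(y) \subseteq V_s$, and
\item there is an admissible plan of rank $r$ for $y$.
\end{enumerate}
If a slide is available, make one of least rank.
\item
If no move has been made at this stage, go to Procedure 2.
\end{itemize}

\textbf{Procedure 2.}
Suppose that the latest move was made at Stage $c$ and had rank $r$, and that $s=F_r^j(c)$ for some $j$ with $1 \leq j \leq r$.
Then the clock ticks, and the leaf is replaced by a new leaf with the same owner, bound and habitat.
In all other cases, $S_{s+1}=S_s$.
\medskip

This completes the construction.
Note that the rank of a move is at most the stage of the latest jump.
So $S^*_r$ and $K_r$ are defined whenever they are needed.

\begin{cl}\label{c:comb}
There is a number $N$ such that $\PRA$ proves the following.
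\begin{enumerate}
\item
The sets $V_s$ are non-increasing, and there are at most $N$ jumps.
\item
If $r \leq r'$ and $K_{r'}$ is defined, then $|K_{r'}| \subseteq |K_r| \subseteq V_r$.
\item
For every non-initial phase $P$, the bound $b(P)$ is at most the stage of the latest jump made up to the creation of $P$, and $H(P) \subseteq |K_{b(P)}|$.
\item
Every stack has length at most $N$, and at most $N$ phases ever occupy the first position.
Every non-initial phase $P$ has at most $N(b(P)+1)$ children.
\end{enumerate}
\end{cl}

\begin{proof}
All statements concern finite initial parts of the construction, so primitive recursive induction suffices.

1. After a move with target $y$, we have $V_{s+1}=V(y)$.
For a slide, $V(y) \subseteq V_s$ by definition.
For a jump, $y \in V_s$, so $V(y) \subsetneq V_s$ by (L1).

2. The inclusion $|K_r| \subseteq V_r$ is clear.
If no phase of $S_r$ makes a jump, then $|K_r|=V_r \supseteq V_{r'} \supseteq |K_{r'}|$.
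Suppose that a phase of $S_r$ makes a jump at Stage $s$, with cone $X$ and target $y$.
If $r' \leq s$, then $K_{r'}=X=K_r$.
If $r'>s$, then $|K_{r'}| \subseteq V_{r'} \subseteq V(y) \subseteq |X|$ by (L1).

3. A new phase either copies its bound and habitat from an older phase, or receives the rank $r$ of the current move and the habitat $|X_d| \subseteq |K_r|$.

4. Let $\ell$ be the number of subsets of $W \times W$.
Say that a phase has \emph{generation} $e$ if exactly $e$ jumps have been made up to and including the stage of its creation.
When a move creates phases of generation $e$, the phases $P_j$ that it uses have smaller generation.
So stacks of generation $e$ have length at most $2e+1$.

Suppose that $B$ phases of generation less than $e$ have occupied the first position.
For the ranks $r$ used in generation $e$, the first entry of $S^*_r$ is one of these, or is one of the $e$ phases which have made a jump.
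Each of them is the first entry for an interval of ranks.
Ranks decrease throughout the generation.
By admissibility, a slide replaces $Z_1$ only if $P_1$ changes or $X_1$ strictly decreases.
Hence at most $\ell(B+e)$ phases of generation $e$ occupy the first position.

Finally, we show by induction on $e$ that a non-initial phase of generation $e$ and bound $b$ has at most $\ell^e(b+1)$ children.
A phase created as $Y$ has one child at its creation, and gets another at each of at most $b$ ticks.
A phase created as $Z_d$ gets one child at each move from its creation on, and the ranks of these moves decrease from $b$.
Consider a phase created as $Z_j$ with $j<d$.
As long as it is kept, $P_j$ is fixed, and $P_{j+1}$ passes through children of $P_j$ in reverse order of creation.
For a fixed $P_{j+1}$, the phase $Z_{j+1}$ is replaced only when $X_{j+1}$ strictly decreases.
So $Z_j$ has at most $\ell$ times as many children as $P_j$, which has the same bound and smaller generation.

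By Clause 1, the number of generations has a standard bound.
The existence of $N$ follows.
\end{proof}

Call a phase \emph{permanent} if it is never removed.
By Claim \ref{c:comb}.4, $\PRA$ proves that the first position is eventually occupied by a permanent phase.
By distinguishing $N$ cases, it also proves that there is a permanent phase of greatest position.
We call this the \emph{final phase}.
Let $\lambda_x$ be the sentence saying that the owner of the final phase is $x$.
It is a Boolean combination of $\Sigma_2$ sentences, and $\PRA$ proves that exactly one $\lambda_x$ holds.

\subsection{Verification}

\begin{cl}\label{c:cert}
$\PRA$ proves that, for $\theta$ of either kind, if $\exists c\,\theta(c) \wedge \lambda_y$ is inconsistent, then $(\theta,y)$ has a certificate.
\end{cl}

\begin{proof}
Suppose that $\Last_y(c)$ holds and that the clock ticks at arbitrarily late stages.
Then the phase $Y$ created at Stage $c$ is permanent and none of its children is, so $\lambda_y$ holds.
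Hence a refutation of $\exists c\,\theta(c) \wedge \lambda_y$ gives a refutation of
\[
\exists c\,(\theta(c) \wedge \Last_y(c)) \wedge \forall a \exists b\,\varphi(a,b).
\]
Now apply Proposition \ref{ladder}, and pad the resulting proof $q$ so that $h \leq q$.
\end{proof}

\begin{cl}\label{c:small}
$\PRA$ proves that, for every $m$, the following statements are provable.
\begin{enumerate}
\item Every move of rank at most $\overline{m}$ is followed by a later jump.
\item If some move is made, then the bound of the final phase is greater than $\overline{m}$.
\end{enumerate}
\end{cl}

\begin{proof}
We describe the required proofs, which are obtained primitive recursively from $m$.

1. Suppose that a move of rank at most $m$ is not followed by a jump.
The ranks of later moves decrease, so there are at most $m$ of them.
As $m$ is a numeral, there is a last move.
Let it be made at Stage $c$, with rank $r \leq m$ and target $y$.
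It uses a certificate $q \leq r$ for some $(\theta,y)$, with parameter $h \leq q$.
In both kinds of move, $\theta(c)$ is true.

We distinguish cases according to the value of $q \leq m$, and in each case we insert the proof $q$ itself.
This yields $\neg\Lad_h(c)$.
On the other hand, $m$ applications of the axiom that $F_m$ is total show that $F_r^j(c)$ exists for all $j \leq r$.
By Procedure 2, the clock ticks at these stages for $j \geq 1$.
Since $h \leq r$, the sequence $c,F_r(c),\ldots,F_r^h(c)$ is a ladder.
This is a contradiction.

2. Suppose that some move is made, so that the final phase $Q$ is not initial.
Assume $b(Q) \leq m$.
If $Q$ is a leaf, then there is a last move and its rank is $b(Q)$, contrary to Clause 1.
Otherwise $Q$ has at most $N(m+1)$ children.
As this bound is a numeral, $Q$ has a last child.
That child is permanent, contrary to the choice of $Q$.
\end{proof}

The next two claims show that, under $\lambda_w$, the $\Sigma_1$ sentences behave like the cones of $w$.

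\begin{cl}\label{c:exist}
Let $X \in \C_w$.
Then $\PRA+\lambda_w$ proves the following, where $P$ is the final phase.
\begin{enumerate}
\item
For each $x \in |X|$, the sentence $\exists c\,\theta_{P,X}(c) \wedge \lambda_x$ is consistent.
\item
If $w \neq o$, then $\vdash \bigvee_{x \in V(w)}\lambda_x$ and $\vdash \exists c\,\theta_{P,X}(c) \to \bigvee_{x \in |X|}\lambda_x$.
\end{enumerate}
\end{cl}

\begin{proof}
Reason in $\PRA+\lambda_w$.

1. Otherwise $(\theta_{P,X},x)$ has a certificate, by Claim \ref{c:cert}.
Procedure 1 then makes a jump at a sufficiently late stage.
This removes $P$, which is impossible.

2. Choose $m$ such that $P$ is in $S_m$.
Some move has been made before Stage $m$, since $w \neq o$.
The course of the construction up to Stage $m$ is provable.
So we can build the following proof.
\begin{quote}
The final phase $Q$ has bound greater than $m$, by Claim \ref{c:small}.
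By Claim \ref{c:comb}, its owner lies in
$H(Q) \subseteq |K_{b(Q)}| \subseteq |K_m| \subseteq V_m=V(w)$.
If $P$ makes a jump with the cone $X$, then $K_m=X$, so this owner lies in $|X|$.
\end{quote}
This gives both assertions.
\end{proof}

\begin{cl}\label{c:univ}
Let $w \neq o$.
Then $\PRA+\lambda_w$ proves the following.
If a condition $\delta$ is consistent with $\lambda_x$, then there is $X \in \C_w$ such that $x \in |X|$ and $\delta$ is consistent with $\lambda_y$ for all $y \in |X|$.
\end{cl}

\begin{proof}
Reason in $\PRA+\lambda_w$, and let $P$ be the final phase.
Let $U$ be the set of all $y \in W$ such that $\delta$ is inconsistent with $\lambda_y$.
Assume that
\begin{equation}\label{eq:U}
|X| \cap U \neq \emptyset \quad \text{for every } X \in \C_w \text{ with } x \in |X|.
\end{equation}
We show that $\delta$ is inconsistent with $\lambda_x$.

By Claim \ref{c:cert}, we can choose $r$ such that $P$ is in $S_r$ and, for each $y \in U$, the pair $(\delta^{\uparrow},y)$ has a certificate $\leq r$.
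No phase following $P$ in $S_r$ is permanent, so there is $m \geq r$ such that none of them is in $S_m$.
None of them has made a jump, because $P$ is permanent.
These facts about the construction up to Stage $m$, and the existence of the certificates, are provable.
The rest of the argument describes a refutation of $\exists\delta \wedge \lambda_x$, in which $r$, $m$ and $P$ are given by numerals.
\medskip

Assume $\exists\delta \wedge \lambda_x$, and let $Q$ be the final phase.
Its owner is $x$, and $b(Q)>m$ by Claim \ref{c:small}.2.
Choose $s$ such that $Q$ is in $S_s$ and $\delta^{\uparrow}(s)$ holds.
No jump is made at any stage $\geq s$.
Consider the latest move before Stage $s$.
Let $r^-$ be its rank, $y^-$ its target, and $(X^-_1,\ldots,X^-_{d^-})$ its plan.
Then $r^->m \geq r$ by Claim \ref{c:small}.1, and $V_s=V(x)=V(y^-)$.

It suffices to show that a slide of rank $r$ is available at Stage $s$.
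For then Procedure 1 makes a slide of rank at most $m$ which is not followed by a jump, contrary to Claim \ref{c:small}.1.
Our certificates are ready at Stage $s$.
So we only have to find $y \in U$ with $V(y) \subseteq V_s$, together with an admissible plan of rank $r$ for $y$.

Write $S^*_r=(P_1,\ldots,P_d)$ and $S^*_{r^-}=(P^-_1,\ldots,P^-_{d^-})$.
Let $l$ be the length of their longest common initial segment.
By the choice of $m$, we have $P=P_i$ for some $i$, and $l \leq i$.
By (I), $\C_{P_j} \subseteq \C_w$ for all $j \leq i$.

\paragraph{Case 1:} $l=0$.

By Claim \ref{c:comb}, $x \in H(Q) \subseteq |K_{b(Q)}| \subseteq |K_r|$.
Choose $X \subseteq K_r$ which is minimal for $x$ at the owner of $P_1$.
Then $X \in \C_w$, so (\ref{eq:U}) gives $y \in |X| \cap U$.
By (L3), $V(y) \subseteq V(x)=V_s$.
Since $y \in |K_r|$, there is a plan of rank $r$ for $y$.
It is admissible because $P_1 \neq P^-_1$.

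\paragraph{Case 2:} $l \geq 1$.

The phase $P_1$ lies in both $S_r$ and $S_{r^-}$, so no jump is made at any stage $t$ with $r \leq t<r^-$.
By Claim \ref{c:comb}.3, every non-initial phase of $S_{r^-}$ has bound less than $r$.
Write $S_s=(Z_1,\ldots,Z_{d^-},Y,Y')$.
For $j<d^-$, we have $b(Z_j)=b(P^-_j)<r \leq m$, so $Q \neq Z_j$.
Thus $Q$ is one of $Z_{d^-}$, $Y$ and $Y'$, and
\[
x \in H(Q)=|X^-_{d^-}| \subseteq |X^-_l|.
\]
Since $X^-_l \in \C_{P_l} \subseteq \C_w$, (\ref{eq:U}) gives $y \in |X^-_l| \cap U$.
By (L3), $V(y) \subseteq V(y^-)=V_s$.

We have $y \in |X^-_j|$ for all $j \leq l$.
Put $X_j=X^-_j$ as long as $j \leq l$ and $X^-_j$ is minimal for $y$ at the owner of $P_j$.
If minimality first fails at some $j \leq l$, choose $X_j \subsetneq X^-_j$ minimal for $y$ at that owner.
In either event, complete the sequence to a plan.
This is possible because $X_1 \subseteq X^-_1 \subseteq K_{r^-}=K_r$, where the last equality follows from $P_1=P^-_1$.
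The resulting plan is admissible.
\end{proof}

Define $f$ by $f(p)=\bigvee\{\lambda_x \mid x \Vdash p\}$.

\begin{cl}\label{c:final}
Let $w \neq o$, and let $B$ be a modal formula.
\begin{enumerate}
\item If $w \Vdash B$, then $\PRA \vdash \lambda_w \to f(B)$.
\item If $w \nVdash B$, then $\PRA \vdash \lambda_w \to \neg f(B)$.
\end{enumerate}
\end{cl}

\begin{proof}
We use induction on $B$.
The atomic and Boolean cases hold because the sentences $\lambda_x$ exclude one another.
Let $B=C \rhd D$, and reason in $\PRA+\lambda_w$.
By Claim \ref{c:exist}.2 and the induction hypothesis, $f(C)$ is provably equivalent to
$\bigvee\{\lambda_x \mid x \in V(w),\ x \Vdash C\}$.
The same holds for $D$.

1. Let $\delta$ be consistent with $f(C)$.
Then it is consistent with $\lambda_x$ for some $x \Vdash C$.
Take $X$ as in Claim \ref{c:univ}.
Since $w \Vdash C \rhd D$, some $y \in |X|$ forces $D$.
So $\delta$ is consistent with $f(D)$.

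2. Let $X \in \C_w$ be such that $|X|$ contains a node forcing $C$ and no node forcing $D$.
Let $P$ be the final phase.
By Claim \ref{c:exist}, the $\Sigma_1$ sentence $\exists c\,\theta_{P,X}(c)$ is consistent with $f(C)$ but not with $f(D)$.
\end{proof}

It remains to look at the standard model.
If some move were made in $\mathbb{N}$, then the bound of the final phase would exceed every natural number, by Claim \ref{c:small}.2 and the soundness of $\PRA$.
So no move is made, and $\mathbb{N} \models \lambda_o$.
By (L1), (L6) and Claim \ref{c:exist}.1, the theory $\PRA+\lambda_w$ is consistent for every $w \neq o$.
Choose such a node $w$ with $w \nVdash A$.
Then $\PRA \nvdash f(A)$ by Claim \ref{c:final}.
This proves Theorem \ref{complete}, and with it Theorem \ref{main}.

\section{Discussion}\label{sec6}

Theorem \ref{main} accounts for the gap between $\ILM$ and $\CL(\PRA)$ by two phenomena.
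First, the limit of a cycle of conservative extensions may be inconsistent according to a given world, but it remains consistent according to every world that sees this one.
Second, every world has a counterpart satisfying $\IS$ in which its $\Sigma_2$ facts are preserved.
These are conditions (L4) and (L5).
Theorems \ref{sound} and \ref{complete} also bound the complexity of counterexamples.

\begin{cor}
If $\PRA \vdash f(A)$ for every $f$ mapping the variables to Boolean combinations of $\Sigma_2$ sentences, then $A \in \CL(\PRA)$.
\end{cor}

Our characterization is semantic.
It shows that $\CL(\PRA)$ is recursively axiomatizable, but it does not provide a short list of axiom schemes.
Moreover, the bound $\nu$ obtained in Section \ref{sec4} is not elementary.

\begin{prob}
Is $\CL(\PRA)$ finitely axiomatizable over $\ILM$?
What is its computational complexity?
\end{prob}

Our argument does not settle the corresponding problem for $\EA$.
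It uses Herbrand's theorem inside the theory, and condition (L5) rests on Parsons' theorem.
Neither is available for $\EA$.

\begin{prob}
Is $\CL(\EA)$ the logic of the structures which satisfy all the conditions on limit frames except possibly {\rm (L5)}?
\end{prob}

\end{document}
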